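\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dk}{\frac{dk}{(2\pi)^d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gaussian deconvolution by truncation at the diffusive scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

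\begin{abstract}
Let $F$ be a symmetric real function on $\Z^d$, $d>2$, which is $O(|x|^{-(d+2+\rho)})$ and satisfies an infrared bound. The Gaussian deconvolution theorem of Liu and Slade states that the convolution inverse of $F$ is a multiple of a lattice Green function, up to an error $O(|x|^{-(d-2+s)})$. This is the analytic step in lace expansion proofs of $|x|^{-(d-2)}$ decay for critical two-point functions. We give a short proof in which $1/\hat F$ is never differentiated. The inverse is written as a time integral of a signed heat kernel, and at time $t$ the function $F$ is cut at distance $\sqrt{1+t}$. The tools are Taylor's formula for the cosine, a Gaussian integral, and one convolution inequality. The proof also gives more: it applies for every $\rho>0$, as Liu and Slade expected the theorem to do, and it reaches $s=\min\{\rho,2\}$ when $\rho\neq 2$.
\end{abstract}

\section{Gaussian deconvolution}

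\subsection{Introduction}

The lace expansion, which originates in \cite{BS85}, expresses the two-point function of a high-dimensional lattice model through a convolution equation. In the simplest case the equation is $F*G=\delta$. Diagrammatic estimates show that $F$ has polynomial decay and satisfies an infrared bound, but they do not control its sign. To conclude that $G(x)$ decays like $|x|^{-(d-2)}$ at the critical point, one therefore needs a substitute for the asymptotic theory of random walk Green functions \cite{LL10,Uchi98}. Such a substitute is called a deconvolution theorem.

The first deconvolution theorems are due to Hara, van der Hofstad and Slade \cite{HHS03}, for spread-out models, and to Hara \cite{Hara08}, whose Gaussian Lemma has no small parameter. Shorter arguments for weakly self-avoiding walk were found in \cite{BHK18} and \cite{Slad22}. Liu and Slade \cite{LS} developed the second of these into a general theorem, and theirs is the simplest proof of that theorem known to us. They subtract a lattice Green function from $G$ and show that the Fourier transform of the remainder has $d-2+s$ integrable derivatives. This calls for product and quotient rules for weak derivatives and for the H\"older and Hausdorff--Young inequalities. When $s$ is not an integer, it also calls for the Sobolev inequality and a case analysis of fractional difference quotients. The method has been adapted to spread-out models \cite{LSb} and to $\R^d$ \cite{Liu24}. More recently, Hara's approach has been extended to noncentred kernels \cite{LS26}.

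In this paper we prove the theorem of \cite{LS}, with a weaker hypothesis and a smaller error, by a direct estimate of the heat kernel generated by $F$. At time $t$, we separate the steps of $F$ into those shorter and those longer than $L=\sqrt{1+t}$. The short steps produce exponential decay on scale $L$. The long steps are so rare that they can be bounded in absolute value. Neither estimate depends on the sign of $F$, and no distinction between dimensions, or between integer and non-integer $s$, arises. The whole proof is in Section~\ref{sec:proof}, and it relies on no result from the works cited above.

The ingredients have a history. The comparison with a nearest-neighbour kernel having the same zeroth and second moments is taken from \cite{HHS03,Slad22,LS}. The time integral is the starting point of \cite{Hara08}, and it also appears in \cite{HHS03,LS26}. Removing long steps and exponentially tilting what remains is a classical device for sums of independent random variables \cite{FN71}. For jump processes it is the combination of Meyer's decomposition \cite{Meye75} with Davies' method \cite{Davi87}; see \cite{BGK09,MS15}. For convolution powers without positivity, the tilt is usually performed as a shift of contour, as in \cite{DS14,ARV26}. Stability of polynomial decay under convolution was exploited for the lace expansion in \cite{BHK18}. Our contribution is the observation that truncation and tilting can be applied to the \emph{difference} of two signed heat kernels, and that this alone proves the deconvolution theorem.

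\medskip\noindent
{\bf Notation.}
Maxima and minima are denoted by $\vee$ and $\wedge$, the Euclidean norm by $|x|$, and we set $\jap{x}=|x|\vee 1$. Both $f\lesssim g$ and $f=O(g)$ stand for $|f|\le Cg$ with a constant $C$. For $z\in\C^d$ and $y\in\Z^d$, the product $z\cdot y=\sum_j z_jy_j$ involves no complex conjugation. A function on $\Z^d$ is \emph{symmetric} if it is unchanged by permutations and sign changes of the coordinates.

\subsection{The deconvolution theorem}

Let $d>2$. For summable $f,g$ on $\Z^d$, and for $k$ in the torus $\T^d=(-\pi,\pi]^d$, let
\begin{equation}
(f*g)(x)=\sum_{y\in\Z^d}f(y)g(x-y),
\qquad
\hat f(k)=\sum_{y\in\Z^d}f(y)e^{ik\cdot y}.
\end{equation}
Let $\delta(x)=\ind_{x=0}$ and $D(x)=\frac1{2d}\ind_{|x|=1}$. The lattice Green function with parameter $\mu\in(0,1]$ is
\begin{equation}\label{eq:C}
C_\mu(x)=\int_{\T^d}\frac{e^{-ik\cdot x}}{1-\mu\hat D(k)}\dk,
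\qquad
\hat D(k)=\frac1d\sum_{j=1}^d\cos k_j.
\end{equation}
We compare it with the solution of $F*G=\delta$ defined by
\begin{equation}\label{eq:G}
G(x)=\int_{\T^d}\frac{e^{-ik\cdot x}}{\hat F(k)}\dk,
\end{equation}
for $F$ in the following class.

\begin{assumption}\label{ass:F}
The function $F:\Z^d\to\R$ is symmetric, and there exist $K_1,K_2,\rho>0$ with
\begin{equation}\label{eq:ass}
|F(x)|\le\frac{K_1}{\jap{x}^{d+2+\rho}},
\qquad
\hat F(0)\ge0,
\qquad
\hat F(k)-\hat F(0)\ge K_2|k|^2
\qquad(x\in\Z^d,\ k\in\T^d).
\end{equation}
\end{assumption}

The last inequality is the \emph{infrared bound}. It makes \eqref{eq:G} absolutely convergent. Define
\begin{equation}\label{eq:constants}
\kappa_0=-\sum_{x\in\Z^d}|x|^2F(x),
\qquad
\lambda=\frac1{\hat F(0)+\kappa_0},
\qquad
\mu=1-\lambda\hat F(0)=\lambda\kappa_0.
\end{equation}
By symmetry, $\hat F(k)-\hat F(0)=\frac{\kappa_0}{2d}|k|^2+o(|k|^2)$ as $k\to0$. Hence $\kappa_0\ge 2dK_2$ and $\mu\in(0,1]$.

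\begin{theorem}[Gaussian deconvolution]\label{thm:main}
Suppose that $d>2$, that Assumption~\ref{ass:F} holds, and that
\begin{equation}\label{eq:s}
0<s\le\rho\wedge2,\qquad\text{with } s<2 \text{ if } \rho=2.
\end{equation}
Then, for all $x\in\Z^d$,
\begin{equation}\label{eq:main}
G(x)=\lambda C_\mu(x)+O\Big(\frac1{\jap{x}^{d-2+s}}\Big),
\end{equation}
with a constant determined by $d,K_1,K_2,\rho,s$.
\end{theorem}

Since $\jap{x}\ge1$, the bound for $s\le0$ follows as well. Theorem~\ref{thm:main} thus contains \cite[Theorem~1.2]{LS}, including its uniformity in $\hat F(0)\ge0$. That theorem requires $\rho>\frac{d-8}2\vee0$ and $s<(\rho-(\frac{d-8}2\vee0))\wedge2$, and its authors expected it to hold for all $\rho>0$ and $s<\rho\wedge2$. For $\hat F(0)=0$, Hara \cite[Theorem~1.4]{Hara08} obtained $s=(\rho\wedge2)/d$ for all $\rho>0$. He also announced $s=\rho\wedge2$, under hypotheses which include $\sum_x|x|^{2+\rho}|F(x)|<\infty$; according to \cite{LS}, the proof is unpublished. Theorem~\ref{thm:main} and Remark~\ref{rk:two} together prove the announced bound.

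Condition \eqref{eq:s} is what is needed for the two elementary estimates
\begin{equation}\label{eq:sums}
\sum_{0<|y|\le r}\frac1{|y|^{d-2+\rho}}\lesssim r^{2-s},
\qquad
\sum_{|y|>r}\frac1{|y|^{d+\rho}}\lesssim r^{-s}
\qquad(r>0).
\end{equation}
Indeed, for $r\ge1$ the first sum is $O(r^{2-\rho})$, $O(\log(2+r))$ or $O(1)$ according as $\rho<2$, $\rho=2$ or $\rho>2$, and the second is $O(r^{-\rho})$. For $r<1$, the first sum is empty and the second is bounded.

In the \emph{critical} case $\hat F(0)=0$, we have $\mu=1$ and $\lambda=1/\kappa_0$. The classical formula $C_1(x)=a_d\jap{x}^{2-d}+O(\jap{x}^{-d})$, with $a_d=\frac d2\pi^{-d/2}\Gamma(\frac d2-1)$ (see \cite[Theorem~4.3.1]{LL10}), then turns \eqref{eq:main} into
\begin{equation}\label{eq:crit}
G(x)=\frac{a_d}{\kappa_0\jap{x}^{d-2}}+O\Big(\frac1{\jap{x}^{d-2+s}}\Big).
\end{equation}
As in \cite{Hara08,LS}, this extends to the equation $F*H=g$. The extension is a standard convolution estimate (compare \cite[Proposition~1.7]{HHS03}), and it is not used in Section~\ref{sec:proof}.

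\begin{corollary}\label{cor:H}
In the setting of Theorem~\ref{thm:main}, let $\hat F(0)=0$, and let $g$ be symmetric with $|g(x)|\le K_3\jap{x}^{-(d+\rho)}$. Then, with a constant which may also depend on $K_3$,
\begin{equation}
H(x)=\int_{\T^d}\frac{\hat g(k)e^{-ik\cdot x}}{\hat F(k)}\dk
=\frac{a_d\,\hat g(0)}{\kappa_0\jap{x}^{d-2}}+O\Big(\frac1{\jap{x}^{d-2+s}}\Big).
\end{equation}
\end{corollary}

\begin{proof}
Fubini's Theorem gives $H=g*G$. This is bounded, so we may take $|x|\ge2$. With $h(x)=a_d\kappa_0^{-1}|x|^{2-d}$, we must bound $\sum_yg(y)[G(x-y)-h(x)]$. For $|y|\le|x|/2$, by \eqref{eq:crit},
\[
G(x-y)-h(x)=-y\cdot\nabla h(x)+O(|y|^2|x|^{-d})+O(|x|^{2-d-s}).
\]
The linear term cancels by symmetry, and the others contribute $O(|x|^{2-d-s})$ by \eqref{eq:sums}. Among the $y$ with $|y|>|x|/2$, those with $|x-y|\le|x|$ contribute $O(|x|^{-d-\rho}|x|^2)$, and the rest contribute $O(|x|^{2-d}|x|^{-s})$ by \eqref{eq:sums}.
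\end{proof}

\subsection{Application to lace expansion models}

The models for which Assumption~\ref{ass:F} has been checked are listed in \cite[Section~1.3]{LS}. We take those model-dependent estimates as given, and mention two consequences for nearest-neighbour models at criticality.

For self-avoiding walk in dimensions $d\ge5$, the assumption holds with $\rho=2(d-4)$ \cite{Hara08}. For bond percolation in dimensions $d\ge11$, the hypotheses of Corollary~\ref{cor:H} hold with $\rho=d-6$ \cite{FH17,Hara08}. Apart from self-avoiding walk in dimension $5$, these values exceed $2$, so the critical two-point function equals
\begin{equation}
\frac{\mathrm{const}}{\jap{x}^{d-2}}+O\Big(\frac1{\jap{x}^{d}}\Big).
\end{equation}
In the remaining case, Remark~\ref{rk:two} gives the same formula with an extra logarithm in the error. The corresponding errors in \cite{LS} are $O(\jap{x}^{-d+\varepsilon})$ for each $\varepsilon>0$.

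\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section the hypotheses of Theorem~\ref{thm:main} are in force, and $b=d+2+\rho$. All implicit constants depend only on $d,K_1,K_2,\rho,s$.

\subsection{Outline of proof}

{\bf Matching of moments.}
The integral \eqref{eq:G} equals $\lambda C_\mu$ when $F$ is replaced by
\begin{equation}
B=\lambda^{-1}(\delta-\mu D)=\hat F(0)\,\delta+\kappa_0(\delta-D).
\end{equation}
Both $F$ and $B$ have total sum $\hat F(0)$. By symmetry, both have the matrix of second moments $-\frac{\kappa_0}{d}I$. Therefore
\begin{equation}\label{eq:moments}
\sum_{y\in\Z^d}\big(F(y)-B(y)\big)\big(1-\tfrac12(z\cdot y)^2\big)=0
\qquad(z\in\C^d).
\end{equation}
We have $0\le\hat F(0)\lesssim1$ and $2dK_2\le\kappa_0\lesssim1$, and $1-\hat D(k)\ge\frac{2}{\pi^2d}|k|^2$. So, with $c=4K_2/\pi^2$,
\begin{equation}\label{eq:FB}
|F(y)|,\ |B(y)|\lesssim\jap{y}^{-b},
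\qquad
\hat F(k),\ \hat B(k)\ge c|k|^2.
\end{equation}

\medskip\noindent
{\bf Integration over time.}
For $J\in\ell^1(\Z^d)$ and $t\ge0$, define the (signed) \emph{heat kernel}
\begin{equation}\label{eq:P}
P_t^J(x)=\sum_{n=0}^\infty\frac{(-t)^n}{n!}J^{*n}(x)
=\int_{\T^d}e^{-t\hat J(k)}e^{-ik\cdot x}\dk,
\end{equation}
where $J^{*0}=\delta$. The series converges in $\ell^1(\Z^d)$, and $P_t^{J+J'}=P_t^J*P_t^{J'}$. By \eqref{eq:FB}, the positive functions $1/\hat F$ and $1/\hat B$ are integrable. The identity $1/a=\int_0^\infty e^{-ta}dt$ and Fubini's Theorem then give
\begin{equation}\label{eq:time}
G(x)-\lambda C_\mu(x)=\int_0^\infty\big(P_t^F(x)-P_t^B(x)\big)\,dt.
\end{equation}

\medskip\noindent
{\bf Short and long steps.}
Given $t\ge0$, we set
\begin{equation}\label{eq:split}
L=\sqrt{1+t},
\qquad
S(y)=F(y)\ind_{|y|\le L},
\qquad
T(y)=F(y)\ind_{|y|>L}.
\end{equation}
Since $S$ has range $L$, it can be tilted exponentially at rate $1/L$. We use this to show that $P_t^S-P_t^B$ decays like $e^{-|x|/L}$, with a small prefactor $L^{-s}$ supplied by \eqref{eq:moments}. Since $tT$ has total absolute mass $O(L^{-\rho})$, the long steps can be restored by expanding $P_t^T$ in its power series.

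\subsection{Reduction to a heat kernel estimate}

We measure decay on scale $L$ with the function
\begin{equation}
\varphi_L(x)=\frac1{L^d}\Big(1+\frac{|x|}L\Big)^{-b}.
\end{equation}

\begin{proposition}\label{prop:heat}
For all $t\ge0$ and $x\in\Z^d$, with $L=\sqrt{1+t}$,
\begin{equation}
|P_t^F(x)-P_t^B(x)|\lesssim L^{-s}\varphi_L(x).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:heat}]
Let $R=\jap{x}$. For $L\ge1$, the quantity $1+|x|/L$ is at least $1$ and at least $R/L$. We insert the proposition in \eqref{eq:time} and use $dt=2L\,dL$, to get
\begin{equation}\label{eq:integrate}
|G(x)-\lambda C_\mu(x)|
\lesssim\int_1^R L^{1-d-s}\Big(\frac LR\Big)^{b}dL+\int_R^\infty L^{1-d-s}\,dL
\lesssim R^{2-d-s}.
\end{equation}
The last step holds because $0<d-2+s<b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:heat}}

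The next two lemmas treat the short and the long steps. Both hold for all $t\ge0$ and $x\in\Z^d$, with $L$ and $S$ as in \eqref{eq:split}.

\begin{lemma}\label{lem:short}
The heat kernel of the short steps satisfies
\begin{equation}\label{eq:short}
|P_t^S(x)|\lesssim L^{-d}e^{-|x|/L},
\qquad
|P_t^S(x)-P_t^B(x)|\lesssim L^{-d-s}e^{-|x|/L}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:long}
The effect of the long steps is bounded by
\begin{equation}
|P_t^F(x)-P_t^S(x)|\lesssim L^{-\rho}\varphi_L(x).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:heat} assuming Lemmas~\ref{lem:short} and~\ref{lem:long}]
Apply the triangle inequality, together with $L^{-d}e^{-|x|/L}\lesssim\varphi_L(x)$ and $L^{-\rho}\le L^{-s}$.
\end{proof}

\subsubsection{Short steps}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Choose $v\in\R^d$ with $|v|=1/L$ and $v\cdot x=|x|/L$. For $k\in\T^d$, write
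\[
z=k-iv,\qquad w=|k|+1/L.
\]
Let $J$ be $S$ or $B$. Both are even, and both are supported in $\{|y|\le L\}$ since $L\ge1$. Multiplication by $e^{v\cdot y}$ distributes over convolution, so $e^{v\cdot y}P_t^J(y)$ is the heat kernel of the function $e^{v\cdot y}J(y)$. Thus \eqref{eq:P} gives
\begin{equation}\label{eq:tilt}
P_t^J(x)=e^{-|x|/L}\int_{\T^d}e^{-t\hat J(z)}e^{-ik\cdot x}\dk,
\qquad
\hat J(z)=\sum_{|y|\le L}J(y)\cos(z\cdot y).
\end{equation}

\medskip\noindent
\emph{Bound on $P_t^S$.}
We have $\Re\cos(z\cdot y)=\cos(k\cdot y)\cosh(v\cdot y)$. Also, for every $y\in\Z^d$,
\[
\big|\ind_{|y|\le L}\cosh(v\cdot y)-1\big|\le\frac{|y|^2}{L^2}.
\]
This is clear for $|y|>L$, and otherwise it follows from $\cosh u-1\le u^2$ for $|u|\le1$. Hence
\[
|\Re\hat S(z)-\hat F(k)|\le\frac1{L^2}\sum_{y}|y|^2|F(y)|\lesssim\frac1{L^2},
\]
and in the same way $|\Re\hat B(z)-\hat B(k)|\lesssim L^{-2}$. Since $t=L^2-1$ and $|k|$ is bounded, the lower bounds in \eqref{eq:FB} imply that
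\begin{equation}\label{eq:gauss}
|e^{-t\hat S(z)}|,\ |e^{-t\hat B(z)}|\lesssim e^{-cL^2|k|^2}.
\end{equation}
The integral of the right-hand side over $\R^d$ is $O(L^{-d})$. With \eqref{eq:tilt}, this proves the first bound in \eqref{eq:short}.

\medskip\noindent
\emph{Bound on $P_t^S-P_t^B$.}
By \eqref{eq:moments},
\begin{equation}\label{eq:bracket}
\hat S(z)-\hat B(z)=\sum_{y\ne0}\big(F(y)-B(y)\big)
\Big[\ind_{|y|\le L}\cos(z\cdot y)-1+\tfrac12(z\cdot y)^2\Big].
\end{equation}
Note that $|z\cdot y|\le w|y|$. If $w|y|\le1$, then $|y|\le L$, and the bracket is $O(w^4|y|^4)$ by Taylor's formula. If $w|y|>1$, then the bracket is $O(w^2|y|^2)$, because $|\cos(z\cdot y)|\le\cosh(v\cdot y)\le\cosh1$ whenever $|y|\le L$. By \eqref{eq:FB}, and by \eqref{eq:sums} with $r=1/w$,
\begin{equation}\label{eq:diff}
|\hat S(z)-\hat B(z)|
\lesssim w^4\sum_{0<|y|\le1/w}\frac1{|y|^{d-2+\rho}}+w^2\sum_{|y|>1/w}\frac1{|y|^{d+\rho}}
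\lesssim w^{2+s}.
\end{equation}
For complex $\alpha,\beta$, integration along the segment joining them gives $|e^{\alpha}-e^{\beta}|\le|\alpha-\beta|\,(|e^{\alpha}|\vee|e^{\beta}|)$. Therefore, by \eqref{eq:gauss} and \eqref{eq:diff},
\begin{equation}
|e^{-t\hat S(z)}-e^{-t\hat B(z)}|
\lesssim L^2w^{2+s}e^{-cL^2|k|^2}
=L^{-s}(1+L|k|)^{2+s}e^{-cL^2|k|^2}.
\end{equation}
The right-hand side has integral $O(L^{-d-s})$ over $\R^d$, and \eqref{eq:tilt} gives the second bound in \eqref{eq:short}.
\end{proof}

\subsubsection{Long steps}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Since $b>d$ and $L\ge1$, comparison with an integral gives $\sum_y\varphi_L(y)\lesssim1$. At least one of $|y|$ and $|x-y|$ is no smaller than $|x|/2$, and the corresponding factor of $\varphi_L(y)\varphi_L(x-y)$ is at most $2^b\varphi_L(x)$. So there is a constant $M$, independent of $L$, such that
\begin{equation}\label{eq:conv}
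\varphi_L*\varphi_L\le M\varphi_L.
\end{equation}
For $|y|>L$ we have $\varphi_L(y)\ge2^{-b}L^{2+\rho}|y|^{-b}$. Since $t\le L^2$, the decay of $F$ gives
\begin{equation}\label{eq:T}
t|T|\le2^bK_1L^{-\rho}\varphi_L.
\end{equation}
Also, $|P_t^S|\lesssim\varphi_L$ by Lemma~\ref{lem:short}. We now write $P_t^F=P_t^S*P_t^T$ and expand $P_t^T$ as in \eqref{eq:P}. The term $n=0$ is $P_t^S$. By \eqref{eq:conv} and \eqref{eq:T}, the remaining terms obey
\begin{equation}
|P_t^F-P_t^S|
\le\sum_{n=1}^\infty\frac1{n!}\,|P_t^S|*(t|T|)^{*n}
\lesssim\sum_{n=1}^\infty\frac{(2^bK_1ML^{-\rho})^n}{n!}\,\varphi_L
\lesssim L^{-\rho}\varphi_L,
\end{equation}
where the last step uses $L^{-n\rho}\le L^{-\rho}$. This proves the lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rk:two}
The case $s=\rho=2$ is excluded only because of the first sum in \eqref{eq:diff}. For $\rho=2$ that sum is $O(\log(2+L))$, since $1/w\le L$. Proposition~\ref{prop:heat} then holds with $L^{-2}\log(2+L)$ in place of $L^{-s}$, and the integration \eqref{eq:integrate} gives
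\[
G(x)=\lambda C_\mu(x)+O\Big(\frac{\log(2+|x|)}{\jap{x}^{d}}\Big).
\]
If in addition $\sum_y|y|^4|F(y)|<\infty$, then the logarithm can be dropped, with a constant that also depends on this sum. Indeed, the bracket in \eqref{eq:bracket} is $O(w^4|y|^4)$ for every $y$, so $|\hat S(z)-\hat B(z)|\lesssim w^4$, and the rest of the proof applies with $s=2$.
\end{remark}

\end{document}
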